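\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Solutions of the Pseudospin Symmetric Dirac Equation for Exponential-type Potentials: The Energy Equation and All Closed-Form Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The solvability of the radial Dirac equation is decided, with the exact spin-orbit term and away from the thresholds, for all scalar and vector potentials that are rational in $e^{-r/b}$ and finite at infinity. A solution can be built from classical special functions, with arbitrary compositions and quadratures, if and only if one explicit differential polynomial of the potentials vanishes identically. Under exact pseudospin symmetry an exact energy equation and the spinors are obtained for every $\kappa$, with a bound on the truncation error. For nonzero pseudo-orbital angular momentum the Morse and Hulth\'en potentials have no closed-form solution, and the $q$-deformed Rosen-Morse potential has a closed-form bound doublet in exactly one case, at $q=17+12\sqrt2$.
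\end{abstract}

\maketitle

\section{Introduction}

Pseudospin was introduced to describe the near degeneracy of the nuclear levels $(n_r,l,j=l+1/2)$ and $(n_r-1,l+2,j=l+3/2)$ \cite{AH}. It was later traced to the Dirac Hamiltonian with scalar and vector potentials $V_s\simeq-V_v$ \cite{Gin}, and it is exact when $V_v+V_s$ is constant \cite{Meng}. Its applications are reviewed in Ref.~\cite{rev}.

Exponential-type potentials are widely used as models of this symmetry. Arda, Sever and Tezcan \cite{AST} gave energy equations and spinors for the Morse and Hulth\'en potentials, after replacing the $1/r^2$ term by the Pekeris or Greene-Aldrich expression \cite{PGA}. They also treated a $PT$-symmetric $q$-deformed Rosen-Morse potential in the case where this term is absent. Related treatments and refinements \cite{Berk,Ikh,Alh} likewise replace the orbital term. For the Schr\"odinger-Hulth\'en problem the exact term has been kept in a power series in the screening parameter \cite{NRK}.

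The replacement is usually justified by saying that the true equation has no closed-form solution. We know of no proof of this statement, and it turns out to have exceptions. Differential Galois theory has been applied to exponential potentials without the orbital term \cite{AMW}. Its usual criterion, however, concerns solvability by quadratures, and does not exclude hypergeometric or Heun functions. The closest result is due to de Zayas and Rojas \cite{ZR}. They exclude certain special-function solutions of a Klein-Gordon equation with the potential $V_0\exp(a\tanh bx)$ by deforming the exponential, and they leave nested special functions and unrestricted arguments open.

In the present work the spin-orbit term is kept exactly. Theorem 1 is a necessary and sufficient condition for a closed-form solution, with nesting allowed and no symmetry assumed. Theorem 2 replaces the approximate energy equations of Ref.~\cite{AST} by an exact one for all $\kappa$. Both are then applied to the three potentials. The proof of Theorem 1 draws on towers of Picard-Vessiot extensions \cite{Singer,PS}, on isomonodromy in the algebraic form of Ref.~\cite{CS}, and on no-logarithm conditions of the kind used in Ref.~\cite{DG}. Theorem 2 combines two classical tools, the Jost function \cite{Newton} and summation by a conformal map.

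\section{The Dirac Equation with the Exact Spin-Orbit Term}

We set $\hbar=c=1$, $\Sigma=V_v+V_s$, $\Delta=V_v-V_s$, $x=r/b$ and $s=e^{-x}$. A potential is of \emph{exponential type} if it is a rational function of $s$ that is finite at $s=0$. The upper and lower radial components $\Psi=(f,g)^T$ satisfy
\begin{equation}\label{sys}
\Psi'=Q\Psi,\qquad Q=-\frac{\kappa}{x}\,\sigma+W,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
W=\begin{pmatrix}0&A\\B&0\end{pmatrix}.
\end{equation}
Here the prime is $d/dx$, $\kappa$ is a nonzero integer, and
\begin{equation}
A=b(m+E-\Delta),\qquad B=b(m-E+\Sigma).
\end{equation}
A subscript $\infty$ denotes the value at $s=0$. \emph{Throughout the paper $E$ is not one of the two thresholds}, that is,
\begin{equation}
k^2=A_\infty B_\infty\neq0 .
\end{equation}

Under exact pseudospin symmetry $\Sigma=C$ is constant. With $\mu=m-E+C$, Eq.~(\ref{sys}) becomes
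\begin{equation}\label{scal}
g''=\Big[\frac{\ell(\ell+1)}{x^2}+U\Big]g,\qquad U=b^2\mu(m+E-\Delta),\qquad
f=\frac1{b\mu}\Big(g'-\frac{\kappa}{x}g\Big).
\end{equation}
Here and below $\ell$ is the pseudo-orbital quantum number: $\ell=\kappa-1$ for $\kappa>0$, and $\ell=-\kappa$ for $\kappa<0$.

\section{Solvability Criterion}

In this section $E$, $b$ and the parameters of the potentials may be complex.

\subsection{Statement}

A function meromorphic on some disc is of \emph{closed form} if it lies in a field obtained from $\CC(x)$ by finitely many steps, each of which adjoins to the current field $F$ one of the following:
\begin{enumerate}
\item[(i)] a function algebraic over $F$;
\item[(ii)] an antiderivative of an element of $F$;
\item[(iii)] the functions $h(u),h^{(1)}(u),h^{(2)}(u),\dots$, where $u\in F$ is nonconstant and $h$ solves a linear differential equation with polynomial coefficients.
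\end{enumerate}
Step (iii) admits exponentials, logarithms, powers, and all Bessel, hypergeometric, Meijer and Heun functions. Thus every solution found by the Nikiforov-Uvarov method with an explicit change of variable is of closed form. Infinite sums, definite integrals over a parameter and functional inversion are not among the permitted operations.

Let $\kappa>0$. Consider the system with the singular point moved to $x=t$,
\begin{equation}\label{shift}
\Psi'=\Big[-\frac{\kappa\,\sigma}{x-t}+W\Big]\Psi ,
\end{equation}
and let $A_i$, $B_i$ be the Taylor coefficients of $A$, $B$ at $x=t$. Put $f_0=1$, $g_0=0$, and for $1\le j\le2\kappa-1$,
\begin{equation}\label{rec}
jf_j=\sum_{i=0}^{j-1}A_ig_{j-1-i},\qquad
(j-2\kappa)g_j=\sum_{i=0}^{j-1}B_if_{j-1-i}.
\end{equation}
We define
\begin{equation}
N_\kappa=\sum_{i=0}^{2\kappa-1}B_if_{2\kappa-1-i}.
\end{equation}
This is a polynomial in $A$, $B$ and their derivatives at $t$, hence a rational function of $e^{-t}$. For example,
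\begin{equation}
N_1=B',\qquad N_2=\tfrac16B'''-\tfrac13ABB'-\tfrac19A'B^2 .
\end{equation}
Equation (\ref{rec}) is the Frobenius recursion, and Eq.~(\ref{shift}) has the solutions
\begin{equation}\label{frob}
\varphi=(x-t)^{\kappa}\Big[\binom01+\cdots\Big],\qquad
\chi=(x-t)^{-\kappa}\Big[\binom10+\cdots\Big]+N_\kappa\,\varphi\ln(x-t),
\end{equation}
where the dots are convergent power series without constant term and the free coefficient $g_{2\kappa}$ is set to zero. For $\kappa<0$ we exchange $f\leftrightarrow g$ and define $N_\kappa[A,B]=N_{-\kappa}[B,A]$. It is therefore enough to give the proofs for $\kappa>0$.

\begin{theorem}
Let $\Sigma$ and $\Delta$ be of exponential type. The following are equivalent:
\begin{enumerate}
\item[(a)] Eq.~(\ref{sys}) has a nonzero closed-form solution;
\item[(b)] all its solutions are of closed form;
\item[(c)] $N_\kappa$ vanishes identically.
\end{enumerate}
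\end{theorem}

We shall use the following consequence of Eq.~(\ref{rec}). Each monomial of $N_\kappa$ has $j$ factors from $A$ and $j+1$ factors from $B$, for some $0\le j\le\kappa-1$, and carries $2\kappa-1-2j$ derivatives in total. All contributions to it have the sign $(-1)^j$, so they do not cancel. Since every monomial contains a derivative, $N_\kappa$ vanishes at $s=0$.

\subsection{Sufficiency}

Assume (c). Take a disc, not containing $0$, in which $W$ is holomorphic, and a point $x_0$ in it. By Eq.~(\ref{frob}), all solutions of Eq.~(\ref{shift}) are meromorphic in the disc, wherever $t$ lies. Hence the solution matrix $\Phi(x,t)$ with $\Phi(x_0,t)=I$ is single-valued and holomorphic in $t$ on the Riemann sphere, except at $t=x$ and $t=x_0$. The matrix $(\chi,\varphi)$ has determinant $1$, so these two points are poles of order at most $\kappa$.

It follows that $(x_0-t)^\kappa(x-t)^\kappa\Phi$ is a polynomial in $t$ of degree at most $2\kappa$. Thus
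\begin{equation}\label{fin}
(x_0-t)^\kappa\,\Phi(x,t)=\sum_{j=-\kappa}^{\kappa}C_j(x)(x-t)^j .
\end{equation}
Substitution in Eq.~(\ref{shift}) gives
\begin{equation}
C_j'-WC_j=-(j+1+\kappa\sigma)\,C_{j+1},\qquad C_{\kappa+1}=0 .
\end{equation}
The homogeneous system has rational coefficients in the variable $s$, so its solutions are of closed form. Variation of constants then gives $C_\kappa,C_{\kappa-1},\dots,C_{-\kappa}$ by quadratures. Setting $t=0$ in Eq.~(\ref{fin}) proves (b), and (b) implies (a).

\subsection{Necessity}

Let $K=\CC(x,s)$. Since $x$ and $e^{-x}$ are algebraically independent, $K$ carries the two commuting derivations
\[
\partial=\frac{d}{dx}=\partial_x-s\partial_s,\qquad \delta=s\partial_s .
\]
Because $\mathrm{tr}\,Q=0$, the differential Galois group of Eq.~(\ref{sys}) is a subgroup of $\SL=\SL(\CC)$. We use the Galois correspondence and two standard facts about a Picard-Vessiot (PV) extension $\mathcal E/F$ with constants $\CC$ (Ref.~\cite{PS}, Chap.~1).
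\begin{enumerate}
\item[(G1)] The Lie algebra $\hh$ of the Galois group consists of the $F$-linear derivations of $\mathcal E$ that commute with $\partial$. Its dimension is the transcendence degree of $\mathcal E/F$, and it spans over $\mathcal E$ all $F$-linear derivations of $\mathcal E$.
\item[(G2)] The Galois group of $\mathcal E/F$ maps onto that of each PV subextension $\mathcal E_1/F$, with kernel $\mathrm{Gal}(\mathcal E/\mathcal E_1)$. Hence the Galois group of a linear system over $\mathcal E$ is normal in its Galois group over $F$, and the quotient is a quotient of $\mathrm{Gal}(\mathcal E/F)$.
\end{enumerate}

\begin{lemma}
Suppose that Eq.~(\ref{sys}) has Galois group $\SL$ over $K$ and has a nonzero closed-form solution. Then there is a traceless matrix $P$ with entries in $K$ such that
\begin{equation}\label{iso}
P'-[Q,P]=\delta Q .
\end{equation}
\end{lemma}

\pf By adjoining PV extensions repeatedly, embed $K$ and the tower containing the solution in an algebraically closed differential field $\Omega$ with constants $\CC$, in which every linear system has a fundamental matrix. Let $Z$ be one for Eq.~(\ref{sys}), with $\det Z=1$.

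For a differential subfield $F$, let $\widehat F$ be the smallest algebraically closed subfield of $\Omega$ that contains $F$ and is closed under antiderivatives. Define $F_0=\widehat K$ and $F_{i+1}=\widehat{F_i(Y_i)}$. Here $Y_i$ is a fundamental matrix of
\begin{equation}\label{pull}
Y'=u'M(u)Y,
\end{equation}
where $u\in F_i$ is the argument, and $M$ the rational companion matrix, of the next step of type (iii). The last $F_i$ contains the solution. Every finite subset of an $F_i$ lies in a finite tower of PV extensions of $K$ inside $F_i$.

\textit{Step 1: $\delta$ extends to each $F_i$ as a derivation commuting with $\partial$.}
First we pass from $F$ to $\widehat F$. A commuting derivation with values in $\widehat F$ extends uniquely to algebraic elements. It extends to a transcendental $y$ with $y'=a$ if we let $\delta y$ be an antiderivative of $\delta a$. In both cases it still commutes with $\partial$, and Zorn's lemma gives an extension $\widehat F\to\widehat F$.

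Next we pass from $F$ to $\mathcal E=F(Y)$. Take any derivation $\tilde\delta$ of $\mathcal E$ extending $\delta$. By (G1), $[\partial,\tilde\delta]=\sum a_j\xi_j$ with $a_j\in\mathcal E$ and $\xi_j\in\hh$. Choose $y_j\in\Omega$ with $y_j'=a_j$. Then $\delta=\tilde\delta-\sum y_j\xi_j$ maps $\mathcal E$ into $\Omega$ and commutes with $\partial$. Since $\delta(u'M(u))=((\delta u)M(u))'$, the matrix $\delta Y-(\delta u)M(u)Y$ solves Eq.~(\ref{pull}). It therefore equals $Y$ times a constant matrix, and so $\delta\mathcal E\subset\mathcal E$.

\textit{Step 2: the place where the group drops.}
The proper normal subgroups of $\SL$ are finite, so $\SL$ has no nontrivial finite or abelian quotient. By (G2), the Galois group of Eq.~(\ref{sys}) stays $\SL$ on passing from a field $F$ to $\widehat F$. Over the last $F_i$ it fixes a nonzero solution, so it is not $\SL$. Hence for some $F=F_i$ the group is $\SL$ over $F$ and finite over $F(Y_i)$. The PV extension $\mathcal E=F(Y_i,Z)$ of $F$ is then algebraic over $F(Y_i)$, and $\delta$ extends to it.

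\textit{Step 3: construction of $P$ over $F$.}
Let $\hh$ be the Lie algebra of $\mathcal E/F$. As $\delta F\subset F$, the map $\xi\mapsto[\delta,\xi]$ is a derivation of $\hh$. Derivations preserve the radical, and derivations of a semisimple Lie algebra are inner \cite{Jac}. So there is $\xi_0\in\hh$ such that $\delta_1=\delta-\xi_0$ satisfies $[\delta_1,\hh]\subset\mathrm{rad}\,\hh$.

Each $\xi\in\hh$ acts by $\xi Z=Zc_\xi$ with a constant matrix $c_\xi$. By (G2) this maps $\hh$ onto $\mathfrak{sl}_2$, so the radical annihilates $Z$. Consequently $\xi\delta_1Z=(\delta_1Z)c_\xi$, and
\[
P=(\delta_1Z)Z^{-1}
\]
is annihilated by $\hh$. By (G1) its entries are algebraic over $F$, so they lie in $F$. The matrix $P$ is traceless, and applying $\delta_1$ to $Z'=QZ$ gives Eq.~(\ref{iso}).

\textit{Step 4: descent to $K$.}
Two traceless solutions of Eq.~(\ref{iso}) over $F$ differ by $ZcZ^{-1}$, where $c$ is constant, traceless and commutes with $\SL$. Thus $c=0$, and $P$ is unique. Take a finite PV tower $K=K_0\subset\dots\subset K_n\subset F$ containing its entries. By uniqueness $P$ is fixed by $\mathrm{Gal}(K_n/K_{n-1})$, so it is defined over $K_{n-1}$. Repeating this, we reach $K$. \epf

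For $c\ne0$ let $Q_c$ be obtained from $Q$ by $s\mapsto cs$, which is a differential automorphism of $K$. Up to a translation of $x$, the system $\Psi'=Q_c\Psi$ is Eq.~(\ref{shift}) with $e^{-t}=c$. Write $\varphi_c$, $\chi_c$ for its solutions (\ref{frob}) at $x=0$, and $N(c)$ for the coefficient of the logarithm. They depend holomorphically on $c$ near $c=0$. If $N_\kappa\not\equiv0$, then $N(c)\neq0$ for all small $c\ne0$. The monodromy around $x=0$ is then a nontrivial unipotent matrix, whose only invariant line is $\CC\varphi_c$.

\begin{lemma}
If $N_\kappa\not\equiv0$, the Galois group of Eq.~(\ref{sys}) over $K$ is $\SL$.
\end{lemma}

\pf The group is the same for all $Q_c$, and it contains the monodromy. It therefore contains a one-parameter unipotent group. Two such groups with different fixed lines generate $\SL$, so a proper Galois group would leave a line of solutions invariant. The ratio $f/g$ on that line would be an element $v(x,s)$ of $K$, solving the Riccati equation of the system.

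Then $v(x,ce^{-x})$ solves the Riccati equation of $Q_c$. It is single-valued, so for small $c\neq0$ it is the ratio of the components of $\varphi_c$. Letting $c\to0$ gives the ratio for constant potentials,
\[
v(x,0)=\frac{k}{B_\infty}\,\frac{I_{\kappa+1/2}(kx)}{I_{\kappa-1/2}(kx)} .
\]
The left side is rational in $x$, whereas this quotient of modified Bessel functions has infinitely many poles. \epf

\begin{lemma}
If $N_\kappa\not\equiv0$, Eq.~(\ref{iso}) has no traceless solution over $K$.
\end{lemma}

\pf Suppose that $P$ is one. Then $\mathcal T=c\,\partial_c-P(x,ce^{-x})$ maps families of solutions of $\Psi'=Q_c\Psi$ to solutions.

We first show that $P$ is a polynomial in $x$. Let $p(x,s)$ be an irreducible polynomial that involves $x$. It does not divide $p'$: otherwise $p'=\lambda p$ with constant $\lambda$, and $p(x,e^{-x})$ would be a multiple of $e^{\lambda x}$. So differentiation raises the order of a pole along $p=0$. Unless $p$ is a multiple of $x$, no other term of Eq.~(\ref{iso}) can cancel such a pole. Hence $P$ is a Laurent polynomial in $x$ over $\CC(s)$.

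If its lowest term is $P_{-n}(s)x^{-n}$ with $n\geq1$, then $\kappa[\sigma,P_{-n}]=nP_{-n}$. Thus $n=2\kappa$ and $P_{-n}$ is strictly upper triangular. For generic $c$, $\mathcal T\varphi_c$ is then a single-valued solution with a pole at $x=0$, which contradicts $N(c)\ne0$. So $P$ is a polynomial in $x$.

The $1/x$ term of Eq.~(\ref{iso}) now gives $P(0,s)=\gamma(s)\sigma$. From the leading terms, $\mathcal T\varphi_c=\gamma(c)\varphi_c$ and $\mathcal T\chi_c=-\gamma(c)\chi_c+\mathrm{const}\cdot\varphi_c$. The logarithmic terms of the second relation give
\[
\gamma(c)=-\frac{c}{2N(c)}\,\frac{dN}{dc}.
\]
Since $N(0)=0$, we have $\gamma(0)\neq0$. Therefore $P=s^dR(x)+O(s^{d+1})$ with $d\le0$ and a nonzero traceless polynomial matrix $R=R_nx^n+\dots+R_0$, $R_n\ne0$. As $\delta Q=O(s)$,
\[
R'+\frac{\kappa}{x}[\sigma,R]=(d+\mathrm{ad}\,W_\infty)R .
\]
If $n=0$, then $R$ is a multiple of $\sigma$, and the off-diagonal part gives $W_\infty=0$, which is false. If $n\ge1$, then
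\begin{equation}\label{top}
(d+\mathrm{ad}\,W_\infty)R_n=0,\qquad
nR_n+\kappa[\sigma,R_n]=(d+\mathrm{ad}\,W_\infty)R_{n-1}.
\end{equation}
On $\mathfrak{sl}_2$ the operator $\mathrm{ad}\,W_\infty$ has the simple eigenvalues $0,\pm2k$, and $R_n$ is one of the three eigenvectors. In a basis that diagonalizes $W_\infty$, the matrix $\sigma$ is off-diagonal, because the two anticommute. So $[\sigma,R_n]$ is a combination of the other two eigenvectors, and so is the right side of the second relation in Eq.~(\ref{top}). This forces $n=0$, a contradiction. \epf

Lemmas 1--3 show that (a) implies (c), and Theorem 1 is proved.

\subsection{Consequences}

\begin{corollary}
Let $\Sigma$ and $\Delta$ be of exponential type and not both constant. Closed-form solutions exist at all energies if $\kappa=1$ and $\Sigma$ is constant (pseudospin symmetry), or if $\kappa=-1$ and $\Delta$ is constant (spin symmetry). In every other case they exist for at most $2|\kappa|-2$ energies.
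\end{corollary}

\pf For $\kappa=1$ use $N_1=B'$. For $\kappa\geq2$, $N_\kappa$ is a polynomial in $E$ of degree at most $2\kappa-2$, and we must show that it is not the zero polynomial. Its monomials with one derivative add up to
\[
(-1)^{\kappa-1}A^{\kappa-2}B^{\kappa-1}(c_1AB'+c_2BA'),\qquad c_1,c_2>0 ,
\]
and the others have degree at most $2\kappa-4$ in $E$. If $N_\kappa\equiv0$ for all $E$, the last bracket must vanish for all $E$. This gives $c_2A'=c_1B'$ and $(A+B)B'\equiv0$. If $A+B\equiv0$, then $(c_1+c_2)B'\equiv0$. In either case $A'=B'=0$, contrary to the hypothesis. \epf

Under pseudospin symmetry the logarithm in Eq.~(\ref{frob}) is absent exactly when it is absent from $g$. So (c) is equivalent to the no-logarithm condition of Eq.~(\ref{scal}), namely $\tilde N_\ell\equiv0$, where
\begin{equation}\label{Nt}
\tilde N_\ell=\sum_{i=0}^{2\ell-1}U_i\,y_{2\ell-1-i},\qquad
j(j-2\ell-1)\,y_j=\sum_{i=0}^{j-2}U_i\,y_{j-2-i}\quad(2\le j\le 2\ell-1),
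\end{equation}
with $y_0=1$, $y_1=0$ and $U_i=U^{(i)}/i!$. In particular
\begin{equation}
\tilde N_0=0,\qquad \tilde N_1=U',\qquad \tilde N_2=\tfrac16(U'''-2UU').
\end{equation}
If $U^{(i)}$ is given weight $i+2$, then $\tilde N_\ell$ is homogeneous of weight $2\ell+1$. For $\ell\ge1$ its only linear term is $U_{2\ell-1}$. Its only term with the maximal number $\ell$ of factors is $U^{\ell-1}U'$. The coefficient of this term is nonzero, because all the numbers $j(j-2\ell-1)$ in Eq.~(\ref{Nt}) are negative. The same criterion applies to the radial Schr\"odinger equation, which is the case $A=U$, $B=1$.

\section{Exact Energy Equation}

Let $\Sigma=C$ and $b>0$. Let $\Delta$ be real and of exponential type, with no pole for $x>0$ and at most a simple pole at $x=0$. By bound states we mean square-integrable solutions in the gap $k^2=b^2\mu(m+E-\Delta_\infty)>0$, and we take $k>0$. Put
\begin{equation}
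w(x)=x\,(U-k^2)=\sum_{i\ge0}w_ix^i .
\end{equation}
The poles of $\Delta$ form finitely many vertical sequences of spacing $2\pi$. Hence there are $x_*>0$ and $0<\vartheta<\pi/2$ such that $w$ is holomorphic on the closed sector
\[
\mathcal S=\{x:\ |\arg(x+x_*)|\le\vartheta\}.
\]
On $\mathcal S$ we have $|w|\le w_*e^{-\epsilon|x+x_*|}$ with positive constants $w_*$, $\epsilon$. Fix $0<\beta<2\vartheta/\pi$, and then $0\le\psi<\pi/2$ with $\beta(\pi-\psi)\le\vartheta$.

Define $a_0=1$, $J_0=2\ell+1$, and
\begin{align}
(j+1)(j+2\ell+2)\,a_{j+1}&=-2k(j+\ell+1)\,a_j+\sum_{i=0}^jw_ia_{j-i},\label{aj}\\
\sum_{j\ge1}jJ_jx^{j-1}&=w(x)\,p_\ell(kx)\sum_{j\ge0}a_jx^j,\qquad
p_\ell(y)=\sum_{i=0}^{\ell}\binom{\ell}{i}\frac{(2\ell-i)!}{(2\ell)!}(2y)^i,\label{Jj}\\
S_n(E)&=\sum_{j=0}^nT_{nj}J_j,\qquad
T_{nj}=x_*^{\,j}\sum_{i=0}^j(-1)^{j-i}\binom ji\binom{n+\beta i}{n}.\label{Sn}
\end{align}
Each $S_n$ is a polynomial in $k$ and $\mu$, obtained by finitely many arithmetic operations.

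\begin{theorem}
For every $\kappa$ the limit $\mathcal F(E)=\lim_{n\to\infty}S_n(E)$ exists in the gap, and the bound-state energies are exactly the roots of
\begin{equation}\label{energy}
\mathcal F(E)=0 .
\end{equation}
The lower component is given for all $x\geq0$ by
\begin{equation}\label{spinor}
g=x^{\ell+1}e^{kx}(1-z)\sum_{n\ge0}z^n\sum_{j=0}^nT_{nj}a_j,\qquad z=1-(1+x/x_*)^{-1/\beta},
\end{equation}
and the upper component by Eq.~(\ref{scal}). With $\Lambda=e^{2kx_*}[w_*+2k(\ell+1)]$ and
\[
G(\rho)=w_*\int_\rho^\infty p_\ell\big(k(y+x_*)\big)\,e^{2\sqrt{\Lambda(y+x_*)}-\epsilon y}\,dy,
\]
the truncation error satisfies, for some $c_0>0$,
\begin{equation}\label{err}
|S_n-\mathcal F|\le\frac1\pi\int_0^\infty\frac{G(x_*\tau^{-\beta})}{(1+\tau\cos\psi)^{n+1}}\,\frac{d\tau}{\tau}
=O\big(e^{-c_0n^{\beta/(1+\beta)}}\big).
\end{equation}
On a compact interval of the gap whose end points are not levels, the roots of $S_n$ correspond one-to-one to the levels for large $n$, and converge to them at the same rate.
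\end{theorem}

\pf The spinor is square-integrable at the origin only for the regular solution $g=x^{\ell+1}e^{kx}u$, $u(0)=1$. (For $\ell=0$ the other solution has $f\sim1/x$.) Equation (\ref{scal}) becomes
\[
xu''+2(\ell+1+kx)u'=[w-2k(\ell+1)]u .
\]
So $u$ is holomorphic on $\mathcal S$, its Taylor coefficients are the $a_j$, and
\[
u'(x)=\int_0^1\tau^{2\ell+1}e^{-2kx(1-\tau)}\,[w(\tau x)-2k(\ell+1)]\,u(\tau x)\,d\tau .
\]
The sector is convex and $\mathrm{Re}\,x\ge-x_*$ on it. Hence $|u'(x)|\le\Lambda\int_0^1|u(\tau x)|d\tau$, and iteration gives
\[
|u(x)|\le\sum_{n\ge0}\frac{(\Lambda|x|)^n}{(n!)^2}\le e^{2\sqrt{\Lambda|x|}} .
\]

The decaying solution for $w=0$ is $h=x^{-\ell}e^{-kx}p_\ell(kx)$. The function $J=hg'-h'g$ satisfies $J(0)=2\ell+1$ and $J'=w\,p_\ell(kx)\,u$, so its Taylor coefficients are the $J_j$. By the bound on $u$, it has a limit $\mathcal F$ at infinity in $\mathcal S$, and
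\begin{equation}\label{tail}
|J(x)-\mathcal F|\le G(|x+x_*|).
\end{equation}
Since $w$ decays exponentially, Eq.~(\ref{scal}) has a Jost solution $g_+\sim h$, and all solutions independent of it grow like $e^{kx}$ \cite{Newton}. The number $\mathcal F$ is the Wronskian of $g_+$ and $g$. It vanishes exactly at the bound states.

Now put $x(z)=x_*[(1-z)^{-\beta}-1]$. This maps the region $|\arg(1-z)|\le\pi-\psi$, which contains the open unit disc, into $\mathcal S$. The coefficient of $z^n$ in $x(z)^j/(1-z)$ is $T_{nj}$. This proves Eq.~(\ref{spinor}), and also
\[
S_n-\mathcal F=\frac1{2\pi i}\oint\frac{J(x(z))-\mathcal F}{(1-z)\,z^{n+1}}\,dz ,
\]
where the contour is a small circle around $0$. By Eq.~(\ref{tail}) the numerator is bounded in the region and vanishes faster than any power at $z=1$. We may therefore move the contour to the rays $z=1+\tau e^{\pm i\psi}$, on which $|z|\ge1+\tau\cos\psi$. This gives the inequality in Eq.~(\ref{err}). The rate follows from $G(\rho)=O(e^{-\epsilon\rho/2})$ on splitting the integral at $\tau=n^{-1/(1+\beta)}$.

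The estimates hold, with $|k|$ in place of $k$, uniformly for complex $E$ near a compact interval of the gap. The roots of $\mathcal F$ are simple. Indeed, Eq.~(\ref{sys}) gives $(f\,\partial_Eg-g\,\partial_Ef)'=-b(f^2+g^2)$. Integrating this from $0$ for the regular solution and from $\infty$ for the Jost solution shows that $d\mathcal F/dE$ at a root is a nonzero multiple of $\int_0^\infty(f^2+g^2)dx$. Hurwitz's theorem now gives the last statement. The approximating roots are real because $S_n$ is real in the gap. \epf

\section{Bound-State Solutions}

For each potential we give the data $w_i$, $x_*$, $\vartheta$ that enter Eqs.~(\ref{aj})--(\ref{spinor}). We then find all closed-form cases with $\ell\ge1$, that is, with $\kappa\ne1$.

\subsection{Morse Potential}

Let $\Delta=D[e^{-2a(r-r_0)}-2e^{-a(r-r_0)}]$ with $D\ne0$. With $b=1/a$ and $\eta=e^{ar_0}$, we have $k^2=b^2\mu(m+E)$ and
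\begin{equation}
w_0=0,\qquad w_{i+1}=-b^2\mu D\,\frac{(-1)^i}{i!}\,(2^i\eta^2-2\eta).
\end{equation}
Any $x_*>0$ and $\vartheta<\pi/2$ may be used. Equation (\ref{energy}) uses the true boundary condition at $r=0$, whereas the Laguerre solutions of the Pekeris scheme extend $r$ to the whole line.

Here $U$ is a polynomial of degree two in $s$. For $\ell\geq1$ the term $U^{\ell-1}U'$ of $\tilde N_\ell$ has degree $2\ell$, and all other terms have lower degree. So $\tilde N_\ell\not\equiv0$. By Theorem 1, \emph{the Morse problem has no nonzero closed-form solution for any $\kappa\neq1$}.

\subsection{Hulth\'en Potential}

Let $\Delta=-V_0\,s/(1-s)$ with $b=r_0$ and $V_0\neq0$. Then $k^2=r_0^2\mu(m+E)$ and
\begin{equation}
w=r_0^2\mu V_0\,\frac{x}{e^x-1},\qquad w_i=r_0^2\mu V_0\,\frac{\mathcal B_i}{i!},
\end{equation}
where $\mathcal B_i$ are the Bernoulli numbers. The sector must satisfy $x_*\tan\vartheta<2\pi$.

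Now $U$ has a simple pole. A monomial of $\tilde N_\ell$ with $j$ factors has a pole of order $2\ell+1-j$ there, so the linear term cannot be cancelled. Thus \emph{the Hulth\'en problem has no nonzero closed-form solution for any $\kappa\neq1$}. The same argument covers every exponential-type potential with a simple pole in the complex $x$-plane, such as the Woods-Saxon potential.

\subsection{$q$-Deformed Rosen-Morse Potential}

Let $b=1/(2\alpha)$, $q>0$, $(V_1,V_2)\ne(0,0)$ and
\begin{equation}
\Delta=\frac{V_1}{1+qs}-\frac{V_2\,qs}{(1+qs)^2}.
\end{equation}
Write $q/(e^x+q)=\sum_i d_ix^i$. Then $k^2=b^2\mu(m+E-V_1)$ and
\begin{equation}
w_0=0,\qquad w_{i+1}=b^2\mu\,[V_1d_i-(i+1)V_2d_{i+1}].
\end{equation}
The sector must satisfy $(x_*+\ln q)\tan\vartheta<\pi$.

\begin{theorem}
For $\kappa\ne1$ a nonzero closed-form solution exists if and only if
\begin{equation}\label{exc}
\kappa\in\{3,-2\},\qquad V_1=0,\qquad \mu V_2=-24\alpha^2,\qquad \mu(m+E)=2\alpha^2 .
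\end{equation}
Under these conditions $E$ is a bound-state energy if and only if $q=17+12\sqrt2$.
\end{theorem}

\pf If $V_2=0$, then $U$ has a simple pole and there is no such solution. Let $V_2\ne0$ and suppose that $\tilde N_\ell\equiv0$. With $qs=-e^{-\xi}$,
\[
U=u_0+\frac{u_1}2\coth\frac\xi2+\frac{\omega}{4\sinh^2(\xi/2)}
=\frac{\omega}{\xi^2}+\frac{u_1}{\xi}+\Big(u_0-\frac\omega{12}\Big)+\frac{u_1\xi}{12}+\frac{\omega\xi^2}{240}+\cdots,
\]
where $\omega=-b^2\mu V_2\neq0$, $u_1=-b^2\mu V_1$ and $u_0=b^2\mu(m+E-V_1/2)$. Let $\xi^\nu$ be the first power after $\xi^{-2}$ with a nonzero coefficient, so that $\nu\in\{-1,0,2\}$.

Put $\xi=\varepsilon\zeta$ and expand in $\varepsilon$, using the homogeneity of $\tilde N_\ell$. The first two orders show that $\tilde N_\ell[\omega/\zeta^2]$ vanishes at $\zeta=1$, and that its first variation in the direction $\zeta^\nu$ vanishes there too.

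\textit{Leading order.} With $L=\ell(\ell+1)$, the equation
\begin{equation}\label{hyp}
y''=Q_0\,y,\qquad Q_0=\frac{\omega}{\zeta^2}+\frac{L}{(\zeta-1)^2},
\end{equation}
has trivial monodromy at $\zeta=1$. Its exponent differences at $0$ and $\infty$ are $\lambda$ and $\theta$, where $\lambda^2=1+4\omega\ne1$ and $\theta^2=\lambda^2+4L$. The monodromies along a small and a large circle about $0$ have the same eigenvalues. Hence, for a suitable choice of signs, $\theta=\lambda+2j$ with an integer $j\neq0$. So $\lambda=L/j-j$ is rational, and $|\theta|=|L/j+j|\ge2\sqrt L>2\ell$.

\textit{First variation.} Let $y=(\zeta-1)^{-\ell}(1+\cdots)$ solve Eq.~(\ref{hyp}), and put $M_n=\mathrm{Res}_{\zeta=1}\,\zeta^ny^2$. The variation $\dot y$ satisfies $(y\dot y'-y'\dot y)'=\zeta^\nu y^2$. The coefficient of $\ln(\zeta-1)$ in this Wronskian is the variation of $\tilde N_\ell$. The second condition is therefore $M_\nu=0$.

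The operator $\mathcal L=-\frac12\partial_\zeta^3+2Q_0\partial_\zeta+Q_0'$ is skew-adjoint and annihilates $y^2$. Thus $y^2\mathcal LH$ has zero residue for every holomorphic $H$. The choice $H=(\zeta-1)[\zeta^{n+2}/(n+2)-\zeta^{n+1}/(n+1)]$ gives, for $n\ge0$,
\begin{equation}\label{mom}
[(n+2)^2-\theta^2]M_n=\frac{2n+3}{n+2}\,[(n+1)^2-\lambda^2]M_{n-1}-\frac{n(n^2-\lambda^2)}{n+1}\,M_{n-2}.
\end{equation}
By its definition, $M_n$ is a polynomial in $n$ of degree exactly $2\ell-1$. If $M_{-1}=0$, then Eq.~(\ref{mom}) and $|\theta|>2\ell$ would give it the $2\ell$ roots $n=-1,\dots,2\ell-2$. So $M_{-1}\ne0$, and the case $n=0$ gives $M_0\neq0$. It follows that $\nu=2$, that is,
\[
u_1=0,\qquad u_0=\omega/12,\qquad M_2=0 .
\]
The cases $n=0,1,2$ of Eq.~(\ref{mom}) now give
\[
3(9-\theta^2)M_1=(16-5\lambda^2+\theta^2)M_0,\qquad 21(9-\lambda^2)M_1=8(4-\lambda^2)M_0 .
\]
Eliminating $M_1$ and $\theta^2$, we find
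\begin{equation}
(\lambda^2-4)(\lambda^2-9)=L\,(3\lambda^2-19).
\end{equation}
A rational root $\lambda$ of this monic equation is an integer. With $X=3\lambda^2-19$ the equation reads $(X+7)(X-8)=9LX$, so $X$ divides $56$. This leaves $\lambda^2=4,9,25$. The first two give $L=0$, and the third gives $L=6$. Hence $\ell=2$, $\omega=6$ and $u_0=1/2$, which is Eq.~(\ref{exc}). Conversely, these values give $U''=U^2-1/4$, so $\tilde N_2\equiv0$.

\textit{The bound state.} Put $\rho=\alpha r$ and $T=\tanh(\rho-\frac12\ln q)$. Under Eq.~(\ref{exc}), the radial equation is
\begin{equation}\label{pt}
\frac{d^2g}{d\rho^2}=\Big[\frac6{\rho^2}+6T^2-4\Big]g .
\end{equation}
Let $\phi_1=e^{-\sqrt2\rho}(3T^2+3\sqrt2\,T+1)$ and $\phi_2=e^{-\sqrt2\rho}(3T+2\sqrt2)$. From $dT/d\rho=1-T^2$ we get
\[
\frac{d\phi_2}{d\rho}=-\phi_1,\qquad
\frac{d^2\phi_1}{d\rho^2}=(6T^2-4)\phi_1,\qquad
3\frac{d^2\phi_2}{d\rho^2}-(6T^2-4)\phi_2=2\sqrt2\,\phi_1 .
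\]
On collecting powers of $1/\rho$, these identities show that the decaying solution of Eq.~(\ref{pt}) is
\begin{equation}\label{elem}
g=e^{-\sqrt2\rho}\Big[\Big(\frac{\sqrt2}3+\frac1\rho\Big)\big(3T^2+3\sqrt2\,T+1\big)+\frac{3T+2\sqrt2}{\rho^2}\Big].
\end{equation}
The exponents at the origin are $-2$ and $3$. So $g$ is regular exactly when $3T+2\sqrt2$ vanishes at $\rho=0$. This means $(q-1)/(q+1)=2\sqrt2/3$, or $q=17+12\sqrt2$. \epf

The energy of this doublet and the condition on the depth are
\begin{equation}
E=-m-\frac{V_2}{12},\qquad V_2\Big(2m+C+\frac{V_2}{12}\Big)=-24\alpha^2 .
\end{equation}
Its two upper components are $f=\mu^{-1}(dg/dr-\kappa g/r)$, with $g$ from Eq.~(\ref{elem}) and $\kappa=3,-2$. The proof of Eq.~(\ref{exc}) does not use the reality of the parameters. With $\alpha\to i\alpha$ it therefore also gives all closed-form cases of the $PT$-symmetric potential of Ref.~\cite{AST}.

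\section{Conclusion}

We have shown that, away from the thresholds, the Dirac equation with exponential-type potentials and the exact spin-orbit term has a closed-form solution precisely when $N_\kappa\equiv0$. Unless both potentials are constant, this holds at all energies only for $\kappa=1$ with pseudospin symmetry and for $\kappa=-1$ with spin symmetry.

Under pseudospin symmetry we have obtained an exact energy equation and the spinors for the Morse, Hulth\'en and $q$-deformed Rosen-Morse potentials, for every $\kappa$ and with an explicit error bound. For $\kappa\ne1$ the series for a bound-state spinor of these potentials can be summed in closed form only for the Rosen-Morse doublet of Eq.~(\ref{elem}).

\end{document}
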